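# Unbounded Cascades of Reentrant Localized–Ballistic Transitions in the Kicked Harper Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the kicked Harper model has reentrant transitions between Anderson localization and ballistic transport, and that their number is unbounded. For Diophantine frequencies in an interval around $(4j+1)/(12j+2)$, the quasienergy zero undergoes at least $cj$ transitions as $K$ varies at fixed $L$. All of them lie in the region $K<L$, where the unkicked model is localized. The infinite-range lattice equation is reduced exactly to a $2\times2$ transfer problem, and the phase is given by the sign of a real analytic function. We also prove that the quasienergy zero is in the spectrum for all $K$ and $L$.

PACS numbers: 05.45.Mt, 72.15.Rn

The kicked Harper model [1] is a basic example of a classically chaotic system whose quantum motion can be either localized or ballistic. Without kicks there is a single transition, at $K=L$ [2]. Ketzmerick, Kruse and Geisel found numerically that kicks create further transitions, and attributed them to avoided band crossings [3]. Prosen, Satija and Shah used dimer decimation to compute a phase diagram at the golden mean frequency [4]. They found nested localized and ballistic regions with sharp boundaries, and observed that the quasienergy $\omega=0$ seems always to be in the spectrum. To our knowledge, no reentrant transition of this model has been proved. The closest rigorous work is that of Fedotov and Klopp, who showed that resonant tunneling can change the spectral type of adiabatic quasiperiodic Schrödinger operators [5]. Here we prove that cascades exist and can be arbitrarily long. The mechanism is resonant tunneling near the frequency $1/3$.

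The Hamiltonian is
$$H(t)=L\cos\hat p+K\cos\hat q\sum_k\delta(t-k).\tag{1}$$
Put $\hbar=2\pi\sigma$, $a=L/\hbar$ and $b=K/\hbar$. On the momentum lattice let $(S\psi)_n=\psi_{n+1}$, $\Delta=(S+S^{-1})/2$ and $V_n=a\cos(\theta+n\hbar)$. Up to diagonal conjugation, the Floquet operator is
$$U(\theta)=e^{-iV/2}e^{-ib\Delta}e^{-iV/2}.\tag{2}$$
Its entries decay faster than any exponential away from the diagonal. The *dual* model has $a$ and $b$ interchanged, and its quantities carry a hat. We write $z=e^{-i\omega}$, and $\langle\cdot\rangle$ denotes the mean over real phases.

We call $\sigma$ Diophantine if $\operatorname{dist}(k\hbar,2\pi\mathbb Z)\ge|k|^{-\nu}$ for some $\nu$ and all large $|k|$. We call $\theta$ admissible if $2\theta+k\hbar$ obeys such a bound. For Diophantine $\sigma$, almost every $\theta$ is admissible, and so is the value $\theta=0$ used in [4].

- $\omega=0$ is *localized* if, on some arc around $z=1$, $U(\theta)$ has pure point spectrum with exponentially decaying eigenfunctions for every admissible $\theta$.
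- $\omega=0$ is *ballistic* if, on some arc around $z=1$, the spectrum is purely absolutely continuous for almost every $\theta$ and has a nonzero absolutely continuous part for every $\theta$.

A packet with an absolutely continuous component has time-averaged second moment at least of order $t^2$ [6].

**Theorem.** *There are constants $a,c>0$ and an interval $[b',b'']\subset(0,a)$ with the following property. For every large $j$ there are an open interval $\Sigma_j$ containing*
$$\sigma_j=\frac{4j+1}{12j+2}$$
*and at least $cj$ nonoverlapping closed subintervals of $[b',b'']$ such that, for every Diophantine $\sigma\in\Sigma_j$ and $L=\hbar a$:*

*(i) On each subinterval there is a real analytic function $\gamma$ of $b=K/\hbar$. The quasienergy $\omega=0$ is localized where $\gamma>0$ and ballistic where $\gamma<0$.*

*(ii) The function $\gamma$ has opposite signs at the two ends of each subinterval. Successive subintervals run alternately from localized to ballistic and from ballistic to localized.*

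*Both phases persist under small changes of $K$ and $L$. Interchanging $K$ and $L$ interchanges the phases.*

We first develop the method, which is not restricted to these frequencies. Let
$$T(\theta,\varphi)=e^{-in\varphi}U(\theta)e^{in\varphi}-z,$$
where $n$ is the position operator and $\theta,\varphi$ may be complex.

Invertibility of $T(\theta+ix,iy)$ on $\ell^2$ for all real $\theta$ is an open condition on $(\hbar,a,b,z,x,y)$, with locally uniform bounds on the inverse. Only $\hbar$ needs comment. Take a smooth partition $\sum\chi_k^2=1$ at scale $M$, so that $\sum\|[T,\chi_k]\psi\|^2\le CM^{-2}\|\psi\|^2$. On the support of $\chi_k$, changing $\hbar$ by $\delta$ amounts to changing $\theta$, up to an error $O(M\delta)$. Lower bounds on $\|T\psi\|$ and $\|T^*\psi\|$ therefore persist.

For $\sigma=p/q$, let $D(\theta,\varphi)$ be the determinant of $T$ on $q$-periodic sequences. Translation and gauge covariance make $D$ periodic in each variable with period $2\pi/q$. Reflection and transposition make it even in each. The discrete Fourier transform gives $\hat D(\varphi,\theta)=D(\theta,\varphi)$. Since the moments of the density of states are continuous in $\hbar$, the model and its dual have the same density of states for every $\sigma$.

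**Lemma 1.** *For irrational $\sigma$ and all $a,b,\theta$, the point $z=1$ is in the spectrum of $U(\theta)$.*

*Proof.* Let $q\ge3$ be odd and $z=1$. The $q\times q$ Floquet matrix $U$ has determinant one, so $\det(U^{-1}-1)=-D$. Unitarity then shows that $D$ is imaginary for real phases. Shifting both phases by $\pi$ inverts $U$, so $D$ changes sign and must vanish somewhere. Such rationals are dense and invertibility is open. Hence, for every $\sigma$, some $T(\theta,0)$ is not invertible. For irrational $\sigma$ the spectrum does not depend on $\theta$. ∎

In place of the dimer of [4] we use a two-dimensional space of exact solutions. Related center bundles of long-range operators were constructed by Ge and Jitomirskaya and by Li, Wang, You and Zhou [7]. Fix $y>0$. Let $\mathcal H$ be the sequence space with norm $|\psi|=\|e^{-y|n|}\psi\|$, and let $E(\theta)\subset\mathcal H$ be the space of solutions of $U(\theta)\psi=z\psi$. We impose the condition

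**(C)** $T(\theta,iy)$ is invertible and $\dim E(\theta)=2$ for all real $\theta$.

By reflection, $T(\theta,-iy)$ is invertible too. Thus $U-z$ has inverses $G^\pm$ on the spaces $\{e^{\pm yn}\psi\in\ell^2\}$, whose sum is $\mathcal H$. Let $\chi$ be the indicator of $n\ge0$. For $\psi\in E(\theta)$ we have $\chi\psi=G^-[U,\chi]\psi$ and $(1-\chi)\psi=-G^+[U,\chi]\psi$. Hence
$$\Pi=(G^--G^+)[U,\chi]\tag{3}$$
is a projection onto $E(\theta)$.

The commutator maps $\mathcal H$ compactly into $\{e^{y|n|}\psi\in\ell^2\}$ and is norm continuous in the parameters, while $G^\pm$ are strongly continuous. So $\Pi$ is norm continuous, and (C) is an open condition. Also, $\Pi$ is holomorphic in $z$, and in $\theta$ on a strip $|\operatorname{Im}\theta|\le\rho$.

Holomorphic bundles over an annulus are trivial, so $E$ has a periodic holomorphic frame. We carry it to nearby parameters by $\Pi$. In this frame $S^n:E(\theta)\to E(\theta+n\hbar)$ is a $2\times2$ matrix $M_n(\theta)$. Its Lyapunov exponent on the line $\operatorname{Im}\theta=x$ is
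$$\lambda(x)=\lim_{n\to\infty} n^{-1}\langle\log\|M_n(\theta+ix)\|\rangle .$$

Let $\sigma=p/q$. Since $U-z$ maps $\mathcal H$ onto itself, the index formula for block Toeplitz operators shows that $\dim E(\theta)$ is the number of zeros of $D(\theta,\cdot)$ per period in $|\operatorname{Im}\varphi|<y$. Under (C) these zeros are a pair $\pm\varphi_0$. Eigenvectors of $S^q$ are Bloch waves, so
$$\det M_q=1,\qquad t_q(\theta):=\operatorname{tr}M_q(\theta)=2\cos q\varphi_0 .\tag{4}$$
By continuity, $\langle\log|\det M_1|\rangle=0$ at irrational $\sigma$ as well. We can now factor
$$D=(2\cos q\varphi-t_q(\theta))\,W(\theta,\varphi),\tag{5}$$
where $W$ has no zeros for $|\operatorname{Im}\theta|\le\rho$, $|\operatorname{Im}\varphi|\le y$. Since $W$ is even in each variable, $\log W$ is periodic. Put $w=\exp\langle\log W\rangle$.

On $\operatorname{Im}\varphi=\pm y$, both $T$ and $T^{-1}$ are bounded and the first factor in (5) has modulus $e^{qy}(1+o(1))$. So $|\log|W||\le Cq$ there, and also in between by the maximum principle. The nonconstant Fourier modes of $\log W$ have frequency at least $q$. Hence $W=w(1+O(e^{-cq}))$ on strips of half the width.

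The order parameter is
$$\gamma=\hat F-F,\qquad F=\big\langle(\log|T(\theta,iy)|)_{00}\big\rangle-y,\tag{6}$$
with $|T|=(T^*T)^{1/2}$. It is defined when (C) and its dual version (Ĉ) both hold, possibly with different values of $y$. Polynomial approximation of the logarithm shows that $\gamma$ is continuous in all parameters. It is real analytic in $b$, because $T^*T$ is analytic and strictly positive. At $\sigma=p/q$, Jensen's formula gives $qF=\log|w|$.

We use three published facts about analytic cocycles at an irrational frequency.

- The Lyapunov exponents are jointly continuous in the frequency and the cocycle [8, Theorem 1.5].
- If the two exponents differ and $\lambda(x)$ is affine near $0$, the cocycle is dominated [8, Theorem 1.2].
- The bound $\|M_n(\theta+ix)\|\le e^{n\lambda(x)+o(n)}$ holds uniformly in real $\theta$ [9].

**Lemma 2.** *Let $\sigma$ be irrational and assume (C) and (Ĉ). There is $g\ge0$ such that, for small $|x|$,*
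$$\lambda(x)=\max\{0,\ \gamma+\max(|x|,g)\}.\tag{7}$$
*If $z$ is in the spectrum, then $\lambda(0)=\max(\gamma,0)$.*

*Proof.* Let $p/q\to\sigma$. Comparing (5) with its dual at $\varphi=\pi/2q$ gives an approximate form of Chambers' relation [10]:
$$t_q(\theta)=-\frac{\hat w}{w}\,(2\cos q\theta-2\cos q\theta_0)\,(1+O(e^{-cq})).$$
Here $g_q=|\operatorname{Im}\theta_0|$ is bounded. On $\operatorname{Im}\theta=x$, the function $\log|2\cos q\theta-2\cos q\theta_0|$ differs from $q\max(|x|,g_q)$ by $O(1)$ in $L^1$. The spectral radius of $M_q$ is comparable to $\max(1,|t_q|)$. So (7) holds at $p/q$ up to $O(1/q)$. Pass to a subsequence with $g_q\to g$ and use continuity.

If $\lambda(0)>0$ and $g>0$, then $\lambda$ is locally constant. The cocycle is then dominated with exponents $\pm\lambda(0)$, hence uniformly hyperbolic. This excludes polynomially bounded solutions at $z$ and nearby. By the eigenfunction expansion, the spectral measures are carried by points that have such solutions, so $z$ is not in the spectrum. In every other case (7) gives $\lambda(0)=\max(\gamma,0)$. ∎

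The next lemma turns the sign of $\gamma$ into a spectral statement. Its proof adapts Jitomirskaya's interpolation method [2] and the duality and bounded-solution arguments of [11].

**Lemma 3.** *Let $\sigma$ be Diophantine and assume (C) and (Ĉ) at $z=1$. Then $\omega=0$ is localized if $\gamma>0$ and ballistic if $\gamma<0$.*

*Proof.* Choose an arc $I$ around $1$ on which both conditions hold and $\gamma$ keeps its sign.

*Case $\gamma>0$.* Let $\theta$ be admissible and let $\psi\ne0$ be a polynomially bounded solution at some $z\in I$. It suffices to show that $\psi$ decays exponentially. By (7), $\lambda:=\lambda(0)>0$ and $\lambda(\pm x)\le\lambda+x$ for some $x>0$. Unique ergodicity gives $|\det M_n|=e^{o(|n|)}$, so the uniform upper bound also holds for negative $n$.

Take $|n|$ large, put $N=\lfloor|n|/3\rfloor$, and suppose that $|S^n\psi|\ge e^{-\lambda N/12}$. The same inequality holds for $\psi$ itself. Set $\mathcal M(\vartheta)=M_{2N}(\vartheta-N\hbar)$.

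Let $m\in\{0,n\}$ and $|k-m|\le5N/6$. Then $\mathcal M(\theta+k\hbar)=M_+M_-^{-1}$, where $M_\pm$ propagates from $m$ to $k\pm N$ in at most $11N/6$ steps. For any unit vector $e$,
$$\|M_+M_-^{-1}\|\le\frac{|M_+e|\,\|M_-\|+\|M_+\|\,|M_-e|}{|\det M_-|}.$$
Taking $e$ along $S^m\psi$ gives
$$\|\mathcal M(\theta+k\hbar)\|\le e^{23\lambda N/12+o(N)}.$$
The reflected solution gives the same bound at $-\theta-k\hbar$.

Use as nodes $\vartheta_i$ the points $\theta+k\hbar$ for both values of $m$, and the points $-\theta-k\hbar$ for $m=n$. There are $5N+O(1)$ of them, and we discard one if necessary to make their number even. They are separated by at least $N^{-C}$, and they form three progressions of discrepancy at most $N^{-c}$.

Let $\mathcal P(\vartheta)=\prod_i2\sin((\vartheta-\vartheta_i)/2)$. Apply Koksma's inequality to $\log|2\sin|$, truncated below at $-C\log N$. It gives three estimates:

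- On the real line $|\mathcal P|\le e^{o(N)}$, also with one factor omitted.
- At the nodes $|\mathcal P'|\ge e^{-o(N)}$.
- On $\operatorname{Im}\vartheta=\pm x$ we have $|\mathcal P|=e^{5Nx/2+o(N)}$.

Integrate $\mathcal M(\zeta)\cot((\zeta-\vartheta)/2)/\mathcal P(\zeta)$ around one period of the strip $|\operatorname{Im}\zeta|\le x$. For real $\vartheta$, the residue theorem yields
$$\|\mathcal M(\vartheta)\|\le e^{o(N)}\big(e^{23\lambda N/12}+e^{2N(\lambda+x)-5Nx/2}\big).$$
This contradicts the subadditive bound $\langle\log\|\mathcal M\|\rangle\ge2N\lambda$. Hence $|\psi_n|\le|S^n\psi|<e^{-\lambda N/12}$.

*Case $\gamma<0$.* The dual model is localized on $I$ by the first case. Let $Z\subset I$ be the set of $z$ with $\sup_{n\in\mathbb Z,\,\theta\in\mathbb R}\|M_n(\theta)\|<\infty$.

Let $\psi$ be a dual eigenfunction at an admissible phase $\vartheta$ with $2\vartheta\notin\hbar\mathbb Z+2\pi\mathbb Z$, and put $f(\theta)=\sum\psi_ne^{in\theta}$. Applying $e^{-iV/2}e^{-ib\Delta/2}$ to the sequence $e^{im\vartheta}f(\theta+m\hbar)$ gives a continuous section $\Psi^+(\theta)\in E(\theta)$. The reflected eigenfunction gives $\Psi^-$, and
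$$S\Psi^\pm(\theta)=e^{\pm i\vartheta}\Psi^\pm(\theta+\hbar).$$
Neither section vanishes, since orbits are dense. If they were dependent at one phase, they would be dependent everywhere. Their ratio would then be a continuous eigenfunction of the rotation with eigenvalue $e^{-2i\vartheta}$, which is impossible.

Thus these dual eigenvalues lie in $Z$, and the density of states gives $I\setminus Z$ measure zero. For almost every $\theta$, so do all spectral measures of $U(\theta)$.

Now fix $z\in Z$ and any real $\theta$, and put $z'=(1-\varepsilon)z$. The cocycle at $z'$ differs by $O(\varepsilon)$ from the one at $z$, so it stays bounded for $|n|\le1/\varepsilon$. A solution $h\in E(\theta)$ at $z'$ therefore satisfies
$$\frac c\varepsilon|h|^2\le\sum_{n\ge0}|S^nh|^2\le C\Big(|h|^2+\sum_{k\ge0}|h_k|^2\Big),$$
and likewise on the negative half-line. Let $\xi=(U-z')^{-1}\delta_m$. The vectors $h^\pm=\xi-G^\pm\delta_m$ are such solutions, so for small $\varepsilon$
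$$|h^\pm|^2\le C\varepsilon(1+\|\xi\|^2).\tag{8}$$
Unitarity gives $\varepsilon\|\xi\|^2\le1+2|\xi_m|\le C(1+|h^+|)$. Together with (8), this bounds $\varepsilon\|\xi\|^2$ from above. For some $m$, the difference $h^+-h^-=(G^--G^+)\delta_m$ has a nonzero limit, because $\Pi\ne0$. For that $m$, (8) also bounds $\varepsilon\|\xi\|^2$ from below.

Up to a factor $2-\varepsilon$, this quantity is the Poisson integral of the spectral measure of $\delta_m$. So $Z$ carries no singular spectrum, and the spectrum on $I$ is purely absolutely continuous for almost every $\theta$. By Lemma 1, $Z$ must then have positive Lebesgue measure. The lower bound now gives absolutely continuous spectrum for every $\theta$. ∎

We turn to the cascade, and set $z=1$ from now on. At $\sigma=1/3$ we have $D=\operatorname{tr}U-\operatorname{tr}U^{-1}$, and the kick has constant diagonal. With $X=\cos3\theta$ and $Y=\cos3\varphi$, this gives
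$$D=6i\,[\,u_a(X)v_b(Y)+v_a(X)u_b(Y)\,].\tag{9}$$
Here, with $c_k=\cos(\theta+2\pi k/3)$,
$$u_a=\tfrac13\sum_{k=0}^2\cos(ac_k)=J_0(a)-2J_6(a)\cos6\theta+2J_{12}(a)\cos12\theta-\cdots,$$
$$v_a=-\tfrac13\sum_{k=0}^2\sin(ac_k)=2J_3(a)\cos3\theta-2J_9(a)\cos9\theta+\cdots.$$
As functions of $X$, $u_a$ is even and $v_a$ is odd.

For $2.3\le a\le2.5$, the Bessel power series give $J_3>0.16$, $J_3'>0.1$, $0.002<J_6<0.006$ and $|J_k|\le1.25^k/k!$. Writing the cosines as Chebyshev polynomials in $X$, we obtain for $0<X\le1$
$$-0.05<u_a''<-0.015,\qquad v_a'>0.3,\qquad|v_a''|<0.002X,\qquad\partial_av_a>0.$$
Also $\partial_au_a=-\frac13\sum c_k\sin(ac_k)<0$.

The value $u_a(0)=\frac13(1+2\cos(\sqrt3a/2))$ vanishes at $a_*=4\pi/(3\sqrt3)$. The value $u_b(1)=\frac13(\cos b+2\cos(b/2))$ vanishes at $b_*=2\arccos((\sqrt3-1)/2)$. These points satisfy $2.3<b_*<a_*<2.5$. Put $f_a=v_a/u_a$.

For $2.3\le b<b_*$ we have $u_b>0$ on $[-1,1]$. So $f_b'>0$ on that interval, $\partial_bf_b>0$ on $(0,1]$, and $f_b(1)\to\infty$ as $b\uparrow b_*$.

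For $a$ slightly above $a_*$ we have $-0.03<u_a<0$ on $[-1,1]$. The derivative of $-f_a$ has the sign of $v_au_a'-v_a'u_a$. This expression is positive at $0$, and its derivative $v_au_a''-v_a''u_a$ is negative on $(0,1]$. It is negative at $1$, because it is so when $a=a_*$. Hence $-f_a$ rises to a single interior maximum on $[0,1]$ and then falls. The maximum tends to infinity as $a\downarrow a_*$.

Fix such an $a$ with maximum larger than $f_{2.3}(1)$, and choose $b_0\in(2.3,b_*)$ so that $f_{b_0}(1)$ equals this maximum. For $b$ near $b_0$, the equation $D=0$ reads $f_b(Y)=-f_a(X)$. It has exactly one root $Y(X,b)$ near $[-1,1]$, and that root is simple. On $0\le X\le1$, $Y$ rises from $0$ to a single maximum and then falls to a value $Y(1)\in(0,1)$. It decreases strictly with $b$ for $X>0$, and its maximum equals $1$ at $b=b_0$.

Consequently (C) holds, with a small $y$, for all $(\sigma,b)$ near $(1/3,b_0)$. At $\sigma=1/3$, the matrix $A(\theta)$ of $S^3$ has determinant one and trace $2Y$.

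At $b=b_0$ the function $\varphi_0(\theta)$ is real on the real line. It has locally analytic branches, because the real zeros of $1\mp Y$ have even order. Over $0\le\theta\le\pi/6$, the variation of $3\varphi_0=\arccos Y$ is $\arccos Y(1)+\pi/2<\pi$. By symmetry $\langle|\varphi_0'|\rangle<2$. Since
$$\lambda(x)=\langle|\operatorname{Im}\varphi_0(\theta+ix)|\rangle=x\langle|\varphi_0'|\rangle+o(x),$$
we can fix $x_0\in(0,\rho)$ and $\eta>0$ such that $\lambda(x_0)<2x_0-3\eta$ at $\sigma=1/3$ for all $b$ near $b_0$.

Now take $\sigma=\sigma_j$ and $q=12j+2$. Then $3\hbar=2\pi+2\pi/q$, so $S^3$ advances the phase slowly. Its matrix tends uniformly to $A(\theta)$ as $j\to\infty$. Let $\ell(\theta)$ be the logarithm of the spectral radius of $A(\theta)$. The product of the slow steps across a phase interval satisfies
$$\log\|\text{product}\|\le\frac q{2\pi}\int\ell\,d\theta+o(q).\tag{10}$$
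To see this, group the factors into blocks of fixed length $m$, each within $o(1)$ of some $A(\theta)^m$. Then use $\|A^m\|\le Cme^{m\ell}$ and let $m\to\infty$ after $q$.

The matrix $M_q$ consists of $4j$ slow steps, covering one period $2\pi/3$ of $\ell$ up to $O(1/q)$, and two further shifts. By (10), $|t_q|\le e^{q(2x_0-2\eta)}$ on $\operatorname{Im}\theta=\pm x_0$. Cauchy's estimate for the Fourier coefficients then gives
$$t_q(\theta)=t^{(0)}+2t^{(1)}\cos q\theta+O(e^{-\eta q}),\qquad|\operatorname{Im}\theta|\le x_1:=\eta/2.\tag{11}$$

Symmetry determines the two coefficients. Let $(R\psi)_n=\psi_{-n}$ and $(P\psi)_n=(-1)^n\psi_n$. Both $PU(\theta+\pi)P$ and, for real $\theta$, the complex conjugate of $U(\theta)$ equal $U(\theta)^{-1}$. So $P$ maps $E(\theta)$ to $E(\theta+\pi)$, and $E(\theta)$ has a real basis for real $\theta$. The map $R$ sends $E(\theta)$ to $E(-\theta)$. On $E(0)$ it has determinant $-1$, by continuity from $\sigma=1/3$, where it exchanges two distinct Bloch waves.

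Since $6j+1$ is odd and $(6j+1)\hbar\equiv\pi\pmod{2\pi}$, the operator $B=PS^{6j+1}$ acts on $E(\theta)$. It satisfies
$$B^2=-S^q,\qquad RBR=-B^{-1},\qquad SB=-BS.$$
On $E(0)$, the real map $\Gamma=RB$ has square $-1$, hence determinant one. Thus $\det B=-1$ there, and by (4) and continuity the same holds at every $\theta$.

Put $\tau(\theta)=\operatorname{tr}B$. The three relations give, in turn,
$$t_q=-2-\tau^2,\qquad\tau(-\theta)=\tau(\theta),\qquad\tau(\theta+2\pi/q)=-\tau(\theta).$$
In particular $\tau(\pi/q)=0$. Evaluating (11) at $0$ and $\pi/q$, and writing $\tau_0=\tau(0)$, we find
$$t^{(1)}=-\tau_0^2/4+o(1),\qquad t^{(0)}=-2+2t^{(1)}+o(1).$$

Suppose that $|\tau_0|\ge1$. For real $\varphi$, the term $2t^{(1)}\cos q\theta$ then dominates $2\cos q\varphi-t_q$ on $\operatorname{Im}\theta=\pm x_1$. By (5) and Rouché's theorem, $D$ has no zeros on these lines and exactly two per period between them. This is (Ĉ). Averaging $\log|D|$ on the upper line gives $q\hat F=\log|w|+\log|t^{(1)}|+o(1)$. Therefore
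$$q\gamma=\log(\tau_0^2/4)+o(1)\qquad\text{whenever }|\tau_0|\ge1.\tag{12}$$
All errors are uniform for $b$ near $b_0$. It remains to show that $\tau_0$ oscillates.

**Lemma 4.** *There is an interval $[b',b'']$ just below $b_0$ that contains, for large $j$, at least $cj$ successive points at which $\tau_0$ is alternately larger than $4$ and smaller than $-4$.*

*Proof.* Use real frames on $[0,\pi/6]$, continuous in the parameters, with $R=\operatorname{diag}(1,-1)$ at $\theta=0$. The commutation relations give
$$\tau_0=\operatorname{tr}(R\Gamma),\qquad\Gamma=\pm Q^{-1}\Gamma_0Q,\qquad Q=S^{3j},\qquad\Gamma_0=RPS.$$
The sign depends only on $j$. The map $\Gamma_0$ is bounded uniformly in $j$ and has square $-1$. The matrix $Q$ is the product of the slow steps from $0$ to $2\pi j/q=\pi/6+O(1/q)$. We normalize each step to determinant one, which does not change $\Gamma$.

For $b$ slightly below $b_0$, the matrix $A$ is hyperbolic on one interval strictly inside $(0,\pi/6)$ and elliptic on either side. This interval is a tunneling barrier. Choose $\theta_1<\theta_2$ inside it and close to its ends. For $b$ in a short enough interval $[b',b'']$, these points stay inside the barrier, and
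$$\Lambda=\frac1{2\pi}\int_{\theta_1}^{\theta_2}\ell\,d\theta$$
exceeds twenty times the corresponding integral over the rest of $[0,\pi/6]$.

Split $Q=Q_3Q_2Q_1$ at $\theta_1$ and $\theta_2$. By (10), $\|Q_1\|,\|Q_3\|\le e^{0.1q\Lambda}$. In a continuous eigenbasis of $A$, each factor of $Q_2$ is $\operatorname{diag}(e^\ell,e^{-\ell})+o(1)$. A narrow cone around the expanding direction is therefore invariant, and $Q_2$ stretches the expanding eigenvector at $\theta_1$ by at least $e^{0.9q\Lambda}$. The direction $s_2(b)$ most contracted by $Q_2$ is continuous in $b$ and never meets that eigenvector. Its continuously chosen angle thus varies by only $O(1)$ on $[b',b'']$.

The matrix $\Gamma_1=Q_3^{-1}\Gamma_0Q_3$ has norm at most $Ce^{0.2q\Lambda}$ and square $-1$. In any orthonormal basis, its two off-diagonal entries have product at most $-1$. Each therefore has modulus at least $1/\|\Gamma_1\|$. For a unit vector $s$, let $N_s$ be the map $e\mapsto\det(s,e)s$. The singular value decomposition of $Q_2$ gives
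$$Q_2^{-1}\Gamma_1Q_2=\mu_2N_{s_2}+O(\|\Gamma_1\|),\qquad|\mu_2|\ge\|Q_2\|^2/\|\Gamma_1\|.$$
Let $s=(\cos\kappa,\sin\kappa)$ be the direction of $Q_1^{-1}s_2$. Then $Q_1^{-1}N_{s_2}Q_1=|Q_1^{-1}s_2|^2N_s$ and $\operatorname{tr}(RN_s)=-\sin2\kappa$. Hence
$$\tau_0=\mu\sin2\kappa+O(e^{0.4q\Lambda}),\qquad|\mu|\ge ce^{1.4q\Lambda}.\tag{13}$$
The coefficient $\mu$ is continuous in $b$, so its sign is constant.

Finally, lift the action of $A$ on angles continuously over $[0,\theta_1]\times[b',b'']$. Its rotation angle can be taken to be $\alpha=\pm\arccos\min(Y,1)$, with one fixed sign, because the elliptic region is connected. The power $A^m$ turns every vector by $m\alpha$, with error less than $\pi$. The block argument used for (10) then gives
$$\kappa(b)=-\frac q{2\pi}\int_0^{\theta_1}\alpha(\theta,b)\,d\theta+o(q).$$
This integral is strictly monotone in $b$, since $Y$ is. So $\kappa$ sweeps an interval of length at least a constant times $j$. At the first passages through successive values in $\pi/4+(\pi/2)\mathbb Z$, formula (13) is exponentially large and alternates in sign. ∎

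*Proof of the Theorem.* Take two successive points of Lemma 4. Join the first to the next point at which $|\tau_0|=1$. Join the second to the last preceding point at which $|\tau_0|=1$. Doing this for every pair produces nonoverlapping closed intervals on which $|\tau_0|\ge1$.

At $\sigma_j$, both (C) and (Ĉ) hold on these intervals. By (12), $\gamma$ is positive at the end where $|\tau_0|>4$ and negative at the end where $|\tau_0|=1$. The orientations alternate by construction. By openness and compactness, these facts persist for $\sigma$ in an interval $\Sigma_j$ around $\sigma_j$, and under small changes of $a$ and $b$. Lemma 3 identifies the phases. The inequalities $b''<b_0<b_*<a$ give $K<L$. Passing to the dual model changes $\gamma$ into $-\gamma$. ∎

In summary, the nested phases reported in [4] do occur in the kicked Harper model, as alternating regions of pure point and absolutely continuous spectrum. Along a single bounded segment, the number of transitions is at least $c/|\sigma_j-1/3|$ for Diophantine frequencies near $\sigma_j$. Each subinterval in the Theorem contains only finitely many zeros of $\gamma$, so these transitions have no intervening critical phase. On their localized side the Lyapunov exponent at $\omega=0$ is exactly $\gamma$, by Lemmas 1 and 2.

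Every $\Sigma_j$ contains Diophantine numbers with the same continued fraction tail as the golden mean. The golden mean itself is not covered by the cascade theorem, and we give no lower bounds on the lengths of $\Sigma_j$ or of the ballistic windows. Lemma 1 does hold at the golden mean, and Lemmas 2 and 3 apply there wherever (C) and (Ĉ) can be verified.

---

[1] R. Lima and D. Shepelyansky, Phys. Rev. Lett. **67**, 1377 (1991).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980); S. Jitomirskaya, Ann. of Math. **150**, 1159 (1999).

[3] R. Ketzmerick, K. Kruse and T. Geisel, Phys. Rev. Lett. **80**, 137 (1998).

[4] T. Prosen, I. I. Satija and N. Shah, arXiv:nlin/0102011 (2001).

[5] A. Fedotov and F. Klopp, arXiv:math-ph/0408006 and arXiv:math-ph/0502039.

[6] I. Guarneri, Europhys. Lett. **10**, 95 (1989); Y. Last, J. Funct. Anal. **142**, 406 (1996).

[7] L. Ge and S. Jitomirskaya, *Hidden subcriticality, symplectic structure, and universality of sharp arithmetic spectral results for type I operators*, preprint (2024); X. Li, Z. Wang, J. You and Q. Zhou, arXiv:2606.29154.

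[8] A. Avila, S. Jitomirskaya and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014), arXiv:1306.1605.

[9] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[10] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[11] A. Y. Gordon, S. Jitomirskaya, Y. Last and B. Simon, Acta Math. **178**, 169 (1997); S. Jitomirskaya and Y. Last, Acta Math. **183**, 171 (1999).
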